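# Steiner Tree Packing: tree-partition-width, a single-exponential algorithm for tree-cut width, and lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hastrich and Simonov solved Steiner Tree Packing in time $2^{2^{O(k^8)}}n^{O(1)}$ for tree-cut width $k$, and in time $2^{2^{O(k^4)}}n^{O(1)}$ for fracture number $k$. We solve it in time $2^{2^{O(k)}}n^{O(1)}$ for tree-partition-width $k$, a parameter strictly more general than both. This dependence is optimal unless all of NP can be solved in time $2^{n^{o(1)}}$. For tree-cut width we remove one exponential and obtain $2^{O(k^2\log k)}n^{O(1)}$. Both algorithms extend to many terminal sets. We also prove W[1]-hardness for feedback vertex set number plus treedepth, which answers a question of Hastrich and Simonov.

## 1. Introduction

An instance of *Generalized Steiner Tree Packing* (GSTP) consists of a simple graph $G$, a family $\mathcal T$ of terminal sets, and a demand $d(T)\ge1$ for each $T\in\mathcal T$. The question is whether $G$ has pairwise edge-disjoint trees, with $d(T)$ trees assigned to each $T$, such that every tree contains its assigned set.

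*Steiner Tree Packing* (STP) is the case $|\mathcal T|=1$. *Edge-Disjoint Paths* (EDP) is the case of two-element sets with demand one. The *augmented graph* is $G$ with an additional vertex $v_T$, with neighbourhood $T$, for each $T\in\mathcal T$. We write $n$ for the input size.

### Previous results

The best structural results I know are those of Hastrich and Simonov [13], listed in the table below. They left open whether STP is fixed-parameter tractable (FPT) by feedback vertex set number. They also raised the question whether their double-exponential bound for fracture number can be avoided.

Earlier, Ganian, Ordyniak and Ramanujan [12] showed that EDP is FPT by the fracture number of the augmented graph and W[1]-hard by its feedback vertex set number. Bodlaender et al. [2] solved integer $\ell$-commodity flow in time $2^{2^{b^{3\ell b}}}n^{O(1)}$, given a tree partition of breadth $b$. Their hardness results, combined with [1], imply that STP is W[1]-hard by treewidth.

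### New results

| Parameter $k$ | Hastrich–Simonov | This paper |
|---|---|---|
| tree-partition-width | not covered | $2^{2^{O(k)}}$, conditionally optimal |
| fracture number | $2^{2^{O(k^4)}}$ | $2^{2^{O(k)}}$, conditionally optimal |
| tree-cut width | $2^{2^{O(k^8)}}$ | $2^{O(k^2\log k)}$ |
| slim tree-cut width of $G$ (GSTP) | $2^{2^{O(k^{24})}}$ | $2^{O(k^3\log k)}$ |
| feedback vertex set number (STP) | open | W[1]-hard |

Polynomial factors are omitted. In the first three rows, $k$ is measured on $G$ for STP and on the augmented graph for GSTP.

**Theorem 1.** STP can be solved in time $2^{2^{O(k)}}n^{O(1)}$, where $k$ is the tree-partition-width of $G$. The same holds for GSTP with $k$ the tree-partition-width of the augmented graph.

**Theorem 2.** STP can be solved in time $2^{O(k^2\log k)}n^{O(1)}$, where $k$ is the tree-cut width of $G$. The same holds for GSTP with $k$ the tree-cut width of the augmented graph. GSTP can also be solved in time $2^{O(k^3\log k)}n^{O(1)}$, where $k$ is the slim tree-cut width of $G$.

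These algorithms are deterministic and do not need a decomposition as input.

**Theorem 3.** STP is NP-hard on graphs with a vertex cover of size $O(\log n)$. Hence, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{n^{o(1)}})$, it has no $2^{2^{o(k)}}n^{O(1)}$ algorithm for $k$ the vertex cover number, the fracture number or the tree-partition-width.

Theorem 3 does not use the Exponential Time Hypothesis, whose refutation has recently been announced. Its assumption follows from the Satisfiability Hypothesis of Stearns and Hunt; see [16] for both.

**Theorem 4.** STP is W[1]-hard parameterized by the number of vertices that must be deleted to leave a forest whose trees have radius at most 3. In particular, it is W[1]-hard parameterized by feedback vertex set number plus treedepth.

So the fracture number cannot be relaxed to treedepth. The last theorem shows that large terminal sets are the reason.

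**Theorem 5.** Let $G^+$ be obtained from $G$ by making every terminal set a clique. GSTP is FPT by the treedepth of $G^+$. In particular, STP is FPT by treedepth plus $|T|$, and EDP is FPT by the treedepth of $G$ with the terminal pairs added as edges.

### Method and credit

Theorems 1 and 2 come from one dynamic program. It replaces each subtree of a decomposition by vertices that only one tree may use. Each step then reduces to choosing one vector from each of many menus, subject to few linear constraints.

Replacing one side of a small edge cut by a gadget follows the approach of [11, 13]. Counting the supply of and demand for connections between a few vertices comes from [12, 13]. Forcing terminals to be leaves by their degree is a standard device in hardness proofs for STP; see [1].

## 2. Preliminaries

For a vertex set $Y$, let $\delta(Y)$ be the set of edges with exactly one end in $Y$.

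A *tree-cut decomposition* is a rooted tree with disjoint, possibly empty, bags $X_t$ whose union is the vertex set. Let $Y_t$ be the union of the bags at and below node $t$. An edge *crosses* $t$ if its ends lie in bags of different components of the tree minus $t$.

A *tree partition* is a tree-cut decomposition in which no edge crosses any node. The *tree-partition-width* is the least possible maximum bag size of a tree partition.

The *fracture number* is the least size of a set $S$ such that every component of $G-S$ has at most $|S|$ vertices. Taking $S$ as the root bag shows that the tree-partition-width is at most the fracture number. For graphs with an edge, the fracture number is at most the vertex cover number.

Bounded tree-cut width also implies bounded tree-partition-width [3, Figure 1]. On the other hand, $K_{3,N}$ with a pendant $N$-vertex path has tree-partition-width at most 3, while its tree-cut width and fracture number are unbounded.

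We use the following published results.

**Fact A** (Chang, Kwon and Lee [3, Theorem 1.1], with crossing bound 1). Given a graph and $k\ge1$, in time $2^{O(k\log k)}n^2$ one can either conclude that the tree-partition-width exceeds $k$, or find a tree-cut decomposition with bags of size at most $k$ in which at most $2k^2+5$ edges cross each node.

**Fact B** (the 2-approximation of [14], made nice by [8] and friendly by [13]). For a graph of tree-cut width $k$, in time $2^{O(k^2\log k)}n^{O(1)}$ one can find a tree-cut decomposition with the following properties, for some $w=O(k)$ and every node $t$.

- $|\delta(Y_t)|\le w$.
- The sum of $|X_t|$ and the number of children $s$ with $|\delta(Y_s)|\ge3$ is at most $w+2$.
- If a child $s$ has $|\delta(Y_s)|\le2$, no edge joins $Y_s$ to $Y_{s'}$ for a sibling $s'$.

**Fact C.** Consider feasibility of $Ax=b$ over the nonnegative integers, where the entries of $A$ are integers of absolute value at most $\Delta\ge2$.

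1. Suppose the variables are divided into blocks, each block has one equation involving only its own variables, and there are $r\ge1$ further equations. Then feasibility can be decided in time $(r\Delta)^{O(r^2)}$ times a polynomial in the size of the system [5].
2. If there are $R$ equations in total, it can be decided in time $(R\Delta)^{O(R)}$ times a polynomial in the size and $\|b\|_\infty$ [6].
3. It is FPT by $\Delta$ plus the treedepth of the *dual graph*, in which two equations are adjacent if they share a variable [15].

**Colours.** Discard terminal sets with fewer than two vertices, and reject if the total demand exceeds $|E(G)|$. For each $T$, create $d(T)$ *colours* $c$ with $T_c=T$. An edge set $F$ *connects* a vertex set if that set lies in one component of $(V,F)$. The task is to find disjoint edge sets $F_c$ such that $F_c$ connects $T_c$.

## 3. Splitting an instance along an edge cut

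We first extend the problem so that both sides of a cut are again instances.

An *extended instance* consists of a loopless multigraph, a set of *solid* vertices of positive degree, and a set of colours. Each colour $c$ has a nonempty terminal set $T_c$ and a possibly empty family of disjoint *root groups* contained in $T_c$. The elements of these groups are the *roots* of $c$. An edge set $F$ *satisfies* $c$ if

- **(a)** $F$ connects each root group of $c$, and
- **(b)** $F$ connects $T_c$ once all roots of $c$ are identified to one vertex.

A *solution* is a family of disjoint edge sets $F_c$, each satisfying its colour, that also obeys the following rule. Say that $c$ *uses* $v$ if $v\in T_c$ or $v$ is an end of an edge of $F_c$.

- **(c)** If $c$ uses a solid vertex $v$, then $F_c$ contains all edges at $v$.

Thus at most one colour uses each solid vertex. The input is an extended instance with no roots and no solid vertices.

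### Patterns

Call a vertex set $Y$ *plain* if it contains no root and no solid vertex. With respect to $Y$, a colour is *inner* if $T_c\subseteq Y$, *outer* if $T_c\cap Y=\emptyset$, and *split* otherwise.

A *pattern* for $Y$ is a partition of $\delta(Y)$ into blocks, each labelled by $+$, by $-$, or by a split colour. Every split colour must label at least one block. Informally, the inside connects the edges of a $+$ block as a service to the outside, and the reverse holds for a $-$ block.

Let $q=|\delta(Y)|$. There is no pattern if more than $q$ colours are split, so there are always at most $(q+2)^{2q}$ patterns.

Fix a pattern $\pi$. Subdivide each edge of $\delta(Y)$ by a *midpoint*, and let $M_B$ be the set of midpoints of block $B$. The *inner side* consists of $Y$, the midpoints, and the edges with an end in $Y$. The *outer side* consists of $V\setminus Y$, the midpoints, and the other edges.

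The instance $\mathrm{In}(Y,\pi)$ lives on the inner side. For each $-$ block $B$, identify $M_B$ to a vertex $v_B$. The colours are:

- the inner colours, unchanged;
- for each $+$ block $B$, a new colour with terminal set $M_B$;
- for each split colour $c$, a copy whose root groups are the sets $M_B$ with $B$ labelled $c$, and whose other terminals are $T_c\cap Y$.

The instance $\mathrm{Out}(Y,\pi)$ lives on the outer side. For each block $B$ not labelled $-$, identify $M_B$ to a vertex $v_B$. The colours are:

- the outer colours, unchanged;
- for each $-$ block $B$, a new colour with terminal set $M_B$;
- for each split colour $c$, a copy with the same root groups as $c$ and with terminal set $(T_c\setminus Y)\cup\{v_B: B\text{ is labelled }c\}$.

In both instances, the solid vertices are the old solid vertices that are present, the remaining midpoints, and the vertices $v_B$.

**Lemma 6.** Let $Y$ be plain. An extended instance is solvable if and only if, for some pattern $\pi$, both $\mathrm{In}(Y,\pi)$ and $\mathrm{Out}(Y,\pi)$ are solvable.

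**Proof.** *Only if.* Take a solution. From each $F_c$, discard the components that contain no terminal of $c$; this preserves (a)–(c). After subdivision, each $F_c$ has an inner part and an outer part. Define the blocks as follows, considering only components that have edges.

- If $c$ is outer or split, each component of its inner part that contains midpoints defines a block, consisting of the corresponding cut edges. The label is $+$ if $c$ is outer, and $c$ if it is split.
- If $c$ is inner, each component of its outer part that contains midpoints defines a $-$ block.
- Each unused cut edge forms a $+$ block by itself. Its defining component is its inner half.

Give the new colour of each $\pm$ block its defining component. Give every other colour of the two instances its own part on the relevant side.

Rule (c) holds. The edge at an unidentified midpoint belongs to the colour that has this midpoint as a terminal. The edges at $v_B$ all belong to the colour that defined $B$, or $B$ is a single unused edge. The edges at an old solid vertex are all unused or lie in one component of one outer part.

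The new colours are satisfied by construction. For inner colours, outer colours and outer copies, the identifications contract the components on the opposite side. Connectivity among the retained vertices is therefore preserved. For an outer copy of $c$, the new terminals $v_B$ also meet (b), because every component of $F_c$ contains a terminal.

For an inner copy of $c$, (a) holds by the definition of the blocks. Since $c$ is split and $Y$ has no roots, $F_c$ joins every terminal in $Y$ to a vertex outside $Y$. So the inner part joins it to a midpoint, which gives (b).

*If.* Take solutions of both instances, and regard them as disjoint edge sets of the subdivided graph. For a $\pm$ block $B$, the colour that uses $v_B$, if there is one, is the *employer* of the new colour of $B$.

Every new colour has at most one employer. Inner colours, outer colours and copies have none. These colours are therefore the tops of disjoint finite trees of direct and indirect employees. Discard all colours outside these trees. For each remaining colour $\alpha$, let $\bar F_\alpha$ be the union of its edge set and those of its direct and indirect employees.

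We claim that if $\alpha$ is the new colour of $B$, then $\bar F_\alpha$ connects $M_B$ in the subdivided graph. We use induction from the leaves. The set $F_\alpha$ connects $M_B$ with the help of the identified vertices $v_{B'}$ that it uses. No such $B'$ is labelled by a colour, since $v_{B'}$ would then be a solid terminal of a different colour. So the new colour of $B'$ is an employee of $\alpha$, and by induction $\bar F_\alpha$ connects $M_{B'}$. This proves the claim.

The same argument shows that $\bar F_\alpha$ satisfies $\alpha$ in the subdivided graph when $\alpha$ is an inner colour, an outer colour or an inner copy.

For a split colour $c$, take the union of the sets $\bar F$ of its two copies. The inner copy connects each $M_B$ with label $c$, and so replaces the remaining identifications used by the outer copy. It also joins each terminal in $Y$ to one of these sets $M_B$. Hence the union satisfies $c$.

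Finally, give each edge of $\delta(Y)$ the colour of its outer half, if that half has one. Midpoints are not terminals of the original instance, and a path through a midpoint uses both halves, so (a) and (b) persist. Rule (c) is inherited from $\mathrm{Out}(Y,\pi)$, which contains all old solid vertices. ∎

## 4. The dynamic program

Fix a tree-cut decomposition of $G$; in this section $n$ includes its size. We reject at once unless

$$\text{for every node } t,\text{ at most } |\delta(Y_t)| \text{ colours are split by } Y_t. \tag{1}$$

Let $\mathrm{Tab}(t)$ be the set of patterns $\pi$ for $Y_t$ such that $\mathrm{In}(Y_t,\pi)$ is solvable. At the root, the only pattern is empty and its inside instance is the input. It therefore suffices to compute the tables bottom-up.

Fix a node $t$ and put $X=X_t$. Divide its children into *ordinary* and *special* ones. The only requirement is that, for an ordinary child $s$, every edge of $\delta(Y_s)$ has an end in $X$.

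An input colour is *global* if, for some ordinary child $s$, it has a terminal in $Y_s$ and a terminal outside $Y_s\cup X$.

The *profile* of an ordinary child $s$ consists of two lists. The first gives the ends in $X$ of the edges of $\delta(Y_s)$. The second has one entry for each colour $c$ split by $Y_s$: the name $c$ if $c$ is global, and the set $T_c\cap X$ otherwise.

Choose upper bounds as follows:

- $h\ge2$ bounds $|X|$;
- $a\ge2$ bounds $|\delta(Y_s)|$ for ordinary children $s$;
- $m$ bounds $|\delta(Y_t)|+\sum_{s\text{ special}}|\delta(Y_s)|$;
- $g$ bounds the number of global colours;
- $p$ bounds the number of distinct profiles plus the number of distinct terminal sets contained in $X$.

**Proposition 7.** Given the tables of the children, $\mathrm{Tab}(t)$ can be computed

1. in time $2^{2^{O(h)}(m+a+g)^{O(1)}}n^{O(1)}$;
2. if $a=2$, in time $2^{O(L\log L)}n^{O(1)}$, where $L=m+h^2+gh+p$.

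**Proof.** Fix a pattern $\pi$ for $Y_t$.

**Step 1: replace the children.** Start with $\mathrm{In}(Y_t,\pi)$. Apply Lemma 6 to the sets $Y_s$ of the children in turn, each time continuing with the outside instance.

An unprocessed set $Y_s$ stays plain and keeps its cut edges. It also keeps its inner colours, its split colours, and their terminals in $Y_s$. Here we use that every split colour labels a block, so a colour with a terminal outside $Y_s$ always retains one. The patterns and inside instances of $Y_s$ are thus the same as in the input.

Hence $\pi\in\mathrm{Tab}(t)$ if and only if there are patterns $\pi_s\in\mathrm{Tab}(s)$, one for each child, for which the final instance $J$ is solvable.

In $J$, the solid vertices are exactly the vertices outside $X$. A *link* is either an edge inside $X$, or a component of $J-X$ together with all its incident edges. The *trace* of a link is the set of vertices of $X$ that it touches.

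By (c), a solution assigns whole links to colours. A link that has a terminal of $c$ outside $X$ must go to $c$, and we say that $c$ *owns* it. The other links are *free*. Conversely, every assignment of whole links that respects ownership obeys (c). A free link matters for (a) and (b) only through its trace.

The links coming from an ordinary child $s$ depend only on $\pi_s$:

- a $+$ block gives a free star;
- a block labelled $c$ gives a star owned by $c$;
- a $-$ block gives single edges, owned by its new colour.

Call all other links *central*. They depend only on $\pi$ and the patterns of the special children.

The colours of $J$ are of three kinds.

- The global colours.
- The colours *local* to an ordinary child $s$. These are the new colours of the $-$ blocks of $\pi_s$ and the non-global colours split by $Y_s$. There are at most $a$ of them, they have no roots, and they own only links of $s$.
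- The remaining, *central*, colours. They do not depend on the patterns of ordinary children. At most $m$ of them have a terminal outside $X$. The others are input colours with $T_c\subseteq X$.

**Step 2: guess the special patterns.** Enumerate the patterns $\pi_s\in\mathrm{Tab}(s)$ of the special children. Including the choice of $\pi$, there are at most $(m+2)^{2m}$ choices. Discard a choice if some link is owned by two colours, which can happen only to a central link.

Let $\mathcal B$ consist of the traces of the free central links and all subsets of $X$ of size at most $a$. It contains the trace of every free link, whatever the ordinary patterns are. Its size satisfies

$$|\mathcal B|\le\min\{2^h,\ m+(h+1)^a\}.$$

**Step 3: decouple the global colours.** For each global colour $c$, guess a set $U_c\subseteq X$ and a forest $K_c$ on $U_c$. The forest need not be a subgraph of $G$. There are $2^{O(gh\log h)}$ guesses.

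Let $\mathcal S_c$ be the set of stars that come from ordinary children and are owned by $c$. We will require:

- **(G1)** every star of $\mathcal S_c$ has its trace inside $U_c$;
- **(G2)** every edge of $K_c$ has both ends in the trace of one star of $\mathcal S_c$.

*Simplify* $c$ as follows. Remove the stars of $\mathcal S_c$, and remove their centres from $T_c$. Add $U_c$ to the terminals, and give $c$ private copies of the edges of $K_c$. The simplified colour does not depend on the ordinary patterns.

Suppose (G1) and (G2) hold. Then any set of free links that suffices for the simplified colour also suffices for $c$. Indeed, the stars replace the edges of $K_c$, and every centre is adjacent to a vertex of $U_c$.

Conversely, given $\mathcal S_c$, let $U_c$ be the union of its traces. Let $K_c$ be a maximal forest of pairs that lie in a common trace. Then (G1) and (G2) hold, and $K_c$ connects the same pairs of $U_c$ as the stars do. Every vertex of $U_c$ is joined by an owned edge to a terminal of $c$. So any set of free links that suffices for $c$ also suffices for the simplified colour.

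We may therefore work with the simplified colours, provided we enforce (G1) and (G2).

**Step 4: choose vectors from menus.** A *basket* for a colour is a family $\mathcal Q\subseteq\mathcal B$ such that the colour is satisfied by what it owns together with one additional link of trace $B$ for each $B\in\mathcal Q$. This can be tested in polynomial time.

A second free link with the same trace is of no use to a colour. Hence the free links can be distributed successfully if and only if the colours can choose baskets so that each $B$ occurs in at most as many baskets as there are free links of trace $B$.

Use one coordinate for each $B\in\mathcal B$, and one for each pair $(c,e)$ with $c$ global and $e\in E(K_c)$. There are $r\le|\mathcal B|+gh$ coordinates. Define *menus* of vectors in $\mathbb Z^r$ as follows.

- A central or simplified global colour has the menu $\{-\mathbf 1_{\mathcal Q}:\mathcal Q\text{ is a basket for it}\}$.
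- An ordinary child $s$ has one vector for each pattern $\pi_s\in\mathrm{Tab}(s)$ whose stars obey (G1), and each choice of baskets for its local colours. Coordinate $B$ is the number of its free stars of trace $B$, minus the number of chosen baskets containing $B$. Coordinate $(c,e)$ is 1 if one of its stars owned by $c$ touches both ends of $e$, and 0 otherwise.

Let $b_B$ be minus the number of free central links of trace $B$, and let $b_{(c,e)}=1$. Consider the condition:

$$\text{one vector can be chosen from each menu so that their sum is at least } b. \tag{2}$$

The $B$-coordinates of (2) say that there are enough free links, and the other coordinates express (G2). By Steps 1–3, $\pi\in\mathrm{Tab}(t)$ if and only if (2) holds for some guess.

**Step 5: solve (2).** All menu entries lie in $[-a,a]$, and the menus can be listed in time $(a+2)^{2a}2^{O(ar)}n^{O(1)}$.

Introduce a nonnegative integer variable for each vector of each menu, and require the variables of each menu to sum to 1. With slack variables, (2) adds $r$ further equations. Fact C(1) solves this system in time $(ra)^{O(r^2)}n^{O(1)}$. Since $r\le2^h+gh$, this proves part 1.

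Now let $a=2$, so that $r=O(L)$. For a fixed guess, the menu of an ordinary child is determined by its profile and its table. Such a child has at most two cut edges and, by (1), at most two split colours. So each profile allows only $O(1)$ tables.

The menu of an input colour with $T_c\subseteq X$ is determined by $T_c$. There are at most $m+g$ other menus. Hence there are $O(L)$ distinct menus.

Merge equal menus, requiring the variables of a menu that occurs $\nu$ times to sum to $\nu$. The system now has $O(L)$ equations, coefficients in $[-2,2]$, and polynomially bounded right-hand sides. Fact C(2) solves it in time $2^{O(L\log L)}n^{O(1)}$. The number of guesses is also $2^{O(L\log L)}$, which proves part 2. ∎

## 5. Proofs of Theorems 1 and 2

Let $G^*$ be $G$ for STP and the augmented graph for GSTP. We compute a decomposition of $G^*$ with sets $X_t^*$ and $Y_t^*$. Intersecting these with $V(G)$ gives a decomposition of $G$ with sets $X_t$ and $Y_t$. Cuts of starred sets are taken in $G^*$.

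Declare a child $s$ of $t$ ordinary if every edge of $\delta(Y_s^*)$ has an end in $X_t^*$, and special otherwise.

### Proof of Theorem 1

Apply Fact A with increasing values of the parameter. We obtain bags of size at most $k$, with at most $\kappa=2k^2+5$ edges crossing each node.

Let $s$ be a child of $t$. An edge of $\delta(Y_s^*)$ joins $X_s^*$ to $X_t^*$, crosses $s$, or crosses $t$. Since $G^*$ is simple,

$$|\delta(Y_s^*)|\le a:=k^2+2\kappa .$$

For a special child $s$, the set $Y_s^*$ contains an end of an edge that crosses $t$. There are thus at most $2\kappa$ special children, and we may take $m=(2\kappa+1)a$.

It remains to bound $g$. If the colours of $T$ are global, then $d(T)\le a$ by (1). For STP this gives $g\le a$.

For GSTP, suppose $T$ has a vertex in $Y_s$, with $s$ ordinary, and a vertex outside $Y_s\cup X_t$. The first forces $v_T\in Y_s^*\cup X_t^*$, and the second forces $v_T\notin Y_s^*$. So $v_T\in X_t^*$, and $g\le ka$.

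Thus $h=O(k)$ and $m+a+g=k^{O(1)}$. Proposition 7(1) proves the theorem. ∎

### Proof of Theorem 2

Apply Fact B to $G^*$ and take $h=w+2$.

At most $w+2$ children have a cut of size at least 3. Declare all of them special. For any other special child $s$, the set $Y_s^*$ contains an end of an edge of $\delta(Y_t^*)$, so there are at most $w$ such children. Hence we may take $a=2$ and $m=O(k^2)$, and this bound on $m$ also holds for the cuts in $G^*$.

By Proposition 7(2), it suffices to show that $g=O(k)$ and $p=O(k^2)$.

*STP.* If no ordinary child splits the terminal set, then $g=0$. Otherwise $d(T)\le2$ by (1), so there are at most two colours in total. In both cases $g\le2$ and $p=O(h^2)$.

*GSTP.* Ordinary children that split no colour have $O(h^2)$ profiles.

Suppose an ordinary child $s$ splits a colour $c$, and put $T=T_c$. Then $\delta(Y_s^*)$ contains an edge at $v_T$. By (1) it also contains an edge of $G$. So it contains exactly one edge of each kind, $c$ is the only colour split by $Y_s$, and $d(T)=1$. There are two possibilities.

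- $v_T\in X_t^*$. This holds for at most $h$ such colours.
- $v_T\in Y_s^*$. Then $T\setminus Y_s$ is a single vertex of $X_t$, and $c$ is not global.

Therefore $g\le h$, and there are $O(h^2)$ profiles.

Next consider the terminal sets $T\subseteq X_t$. There are $O(h^2)$ of size two. If $|T|\ge3$, then $v_T$ is not in $Y_s^*$ for any ordinary child $s$. So $v_T$ lies in $X_t^*$, or is an end of one of the $O(k^2)$ edges in $\delta(Y_t^*)$ and the cuts of the special children. Hence $p=O(k^2)$.

*Slim tree-cut width.* A graph has slim tree-cut width at most $k$ if it has a tree-cut decomposition with two properties [10].

- All cuts $\delta(Y_t)$ have at most $k$ edges.
- For each node $t$, contract the bags of each component of the tree minus $t$ to one vertex, keeping parallel edges. After repeatedly deleting contracted vertices of degree at most one, at most $k$ vertices remain.

This parameter is at least the tree-cut width, and it does not increase when passing to subgraphs [10].

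Treat connected components separately, rejecting if a terminal set meets two of them. Remove bridges as in [13]. If $\delta(Y)=\{uv\}$ with $u\in Y$, reject if $Y$ splits two or more colours. If it splits one colour $c$, replace $c$ by two colours with terminal sets $(T_c\cap Y)\cup\{u\}$ and $(T_c\setminus Y)\cup\{v\}$. Then delete $uv$ and discard colours with only one terminal.

We may thus assume that $G$ is bridgeless. No contracted vertex then has degree one, so the second property deletes only isolated vertices. A vertex of a bag sends at most $k$ edges to each of the other remaining vertices. Hence $G$ has maximum degree at most $k^2$.

Apply Fact B to $G$, and now declare all children special. As shown above, all but $O(k^2)$ edges in the children's cuts have an end in $X_t$. So $m=O(k^3)$ and $g=0$.

Every colour with $T_c\subseteq X_t$ needs an edge at $X_t$. Hence $p\le hk^2$, or we reject. Proposition 7(2) applies with $L=O(k^3)$. ∎

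## 6. The double exponential is necessary: proof of Theorem 3

It is NP-complete to decide whether the edges of a tripartite graph $Q$ can be partitioned into triangles (Colbourn [4]). Let the parts be $V_i$ for $i\in\mathbb Z_3$, and assume that $Q$ has no isolated vertices.

Give the vertices distinct binary codes of length $\ell=\lceil\log_2|V(Q)|\rceil$, and write $v_j$ for bit $j$ of $v$. Put

$$T=\mathbb Z_3\ \cup\ \bigl(\mathbb Z_3\times\{1,\dots,\ell\}\times\{0,1\}\bigr).$$

For an edge $e=uv$ with $u\in V_i$ and $v\in V_{i+1}$, define

$$A_e=\{i\}\ \cup\ \{(i,j,u_j):1\le j\le\ell\}\ \cup\ \{(i+1,j,1-v_j):1\le j\le\ell\}.$$

A family of sets $A_e$ partitions $T$ if and only if its edges form a triangle. Indeed, the elements of $\mathbb Z_3$ force exactly one edge $e_i$ between $V_i$ and $V_{i+1}$ for each $i$. The triples with first coordinate $i$ are then covered exactly once if and only if $e_{i-1}$ and $e_i$ have the same end in $V_i$.

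Let $d=|E(Q)|/3$. If some element of $T$ does not lie in exactly $d$ of the sets $A_e$, there is no triangle partition, and we output a fixed no-instance.

Otherwise let $G$ have vertex set $T\cup E(Q)\cup\{o\}$. Join each vertex $e\in E(Q)$ to $o$ and to all of $A_e$. We ask for $d$ edge-disjoint trees containing $T$. The set $T\cup\{o\}$ is a vertex cover of size $6\ell+4=O(\log n)$.

A triangle partition gives a packing: for each triangle, take all edges of $G$ at its three vertices in $E(Q)$.

Conversely, take a packing. Each terminal has degree $d$, so it is a leaf of every tree and all its edges are used. A tree containing $e\in E(Q)$ must use the edge $eo$, because $A_e\ne T$ and terminals are leaves. So $e$ lies in exactly one tree, and that tree contains all edges from $e$ to $A_e$.

The sets $A_e$ of each tree therefore partition $T$. This gives a triangle partition of $Q$.

For $k=O(\log n)$ we have $2^{2^{o(k)}}=2^{n^{o(1)}}$. The second statement of the theorem now follows from the inequalities between the parameters in Section 2. ∎

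## 7. Feedback vertex set and treedepth: proof of Theorem 4

### A vector covering problem

We are given vectors $a^1,\dots,a^N,b\in\mathbb Z_{\ge0}^q$ in unary and a budget $p$. The question is whether some $S\subseteq\{1,\dots,N\}$ with $|S|\le p$ has $\sum_{j\in S}a^j\ge b$. This form of Multidimensional Relaxed Subset Sum (see [9, 12]) is W[1]-hard parameterized by $p+q$.

For completeness, here is a reduction from Multicoloured Clique [7]. Number the vertices of each of the $k$ classes by integers in $\{1,\dots,M\}$. Create one vector for each vertex and one for each edge between different classes. Put $p=k+\binom k2$.

Use one indicator coordinate, with target 1, for each class and each pair of classes. These force the choice of exactly one vertex per class and one edge per pair.

For each ordered pair $(i,i')$ of classes, add two coordinates with target $M$. Vertex $x$ of class $i$ has entries $(x,M-x)$. An edge between classes $i$ and $i'$ whose end in class $i$ is $y$ has entries $(M-y,y)$. All other vectors have zeros there. Both targets are met exactly when $x=y$, so solutions correspond to multicoloured cliques.

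We may assume $N>p$, $b\ne0$, and $A_i:=\sum_j a_i^j\ge b_i$ for all $i$. After scaling, all entries of all vectors, including $b$, are multiples of $p+1$.

### A GSTP instance with $O(q)$ terminal sets

Create vertices $x$ and $w$, and vertices $y_i^+,y_i^-$ for $1\le i\le q$. For each $j$, create:

- a vertex $v_j$;
- a vertex $u_j$ adjacent to $v_j$, $x$ and $w$;
- for each $i$ and each sign $\epsilon$, exactly $a_i^j$ *tokens* of type $(j,i,\epsilon)$, each adjacent to $v_j$, $x$ and $y_i^\epsilon$.

Call this graph $G$. The demands are:

- one tree containing $T_0=\{x\}\cup\{\text{all tokens}\}$;
- $N-p$ paths from $w$ to $x$;
- $b_i$ paths from $y_i^\epsilon$ to $x$, for each $i$ and $\epsilon$;
- $A_i-b_i$ paths from $y_i^+$ to $y_i^-$, for each $i$.

**Lemma 8.** This instance is solvable if and only if the vector instance is.

**Proof.** Let $S$ solve the vector instance, and enlarge it to size $p$. Choose integers $0\le c_i^j\le a_i^j$ with $\sum_jc_i^j=b_i$ and with $c_i^j=0$ for $j\notin S$. Mark $c_i^j$ tokens of each type $(j,i,\epsilon)$.

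The tree consists of the paths $xu_jv_j$ for $j\in S$, the edge from each marked token to its $v_j$, and the edge from each unmarked token to $x$.

Use the paths $wu_jx$ for $j\notin S$, and the paths $y_i^\epsilon zx$ for marked tokens $z$. Finally, pair the unmarked tokens $z$ of type $(j,i,+)$ with the unmarked tokens $z'$ of type $(j,i,-)$, and use the paths $y_i^+zv_jz'y_i^-$. These subgraphs are edge-disjoint and meet all demands.

Conversely, take a solution consisting of a tree $F\supseteq T_0$ and simple paths. The degree $A_i$ of $y_i^\epsilon$ equals the number of paths that end there. So every edge $y_i^\epsilon z$ is an end edge of such a path.

That path uses a second edge at the token $z$, and $F$ needs the third. Consequently every token is a leaf of $F$, and it lies on exactly one path, which ends at its neighbour $y_i^\epsilon$.

Let $S=\{j:v_j\in V(F)\}$. For $j\in S$, the path in $F$ from $v_j$ to $x$ passes through $u_j$, since tokens are leaves.

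Each $u_j$ has degree three, so two edge-disjoint paths cannot both pass through it. The $w$–$x$ paths occupy at least $N-p$ of the vertices $u_j$. Hence $|S|\le p$, and at most $p$ of the other solution paths pass through a vertex $u_j$.

Fix $i$ and consider a $y_i^+$–$x$ path. Let its first token $z$ have type $(j,i,+)$. If the path continues to $v_j$, it cannot enter a second token, since it would have to end at that token's $y$-neighbour. So it passes through $u_j$.

Therefore at least $b_i-p$ of these paths have the form $y_i^+zx$. For each of them, $F$ contains $zv_j$, and so $j\in S$. This gives $\sum_{j\in S}a_i^j\ge b_i-p$. Both the sum and $b_i$ are multiples of $p+1$, so the sum is at least $b_i$. ∎

### Reduction to one terminal set

Let $T_0,\dots,T_\ell$ be the terminal sets of positive demand, so $\ell\le3q+1$. Let their demands be $d_0=1,d_1,\dots,d_\ell$, and put $D=\sum_id_i$. Choose $s_i\in T_i$, with $s_0=x$.

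Add to $G$ a vertex $\rho$, a vertex $\sigma_i$ for each $i$, and a vertex $t^i$ for each $i$ and each $t\in T_i\setminus\{s_i\}$. Add

- $d_i$ parallel copies of each of the edges $\rho\sigma_i$, $\sigma_is_i$ and $t^it$;
- $d_j$ parallel copies of $t^i\sigma_j$, for every $j\ne i$.

The new terminal set consists of $\rho$ and all vertices $t^i$, and its demand is $D$. Every new terminal has degree exactly $D$.

Given a solution of the GSTP instance, extend each tree for $T_i$ by $s_i\sigma_i$, by $\sigma_i\rho$, by the edges $tt^i$, and by the edges from $\sigma_i$ to all terminals $t^j$ with $j\ne i$. There are exactly enough parallel copies for this.

Conversely, take $D$ edge-disjoint trees for the new terminal set. Every terminal is a leaf of every tree. A tree containing $\sigma_i$ must use an edge $\sigma_is_i$, because all other neighbours of $\sigma_i$ are leaves and the terminals $t^i$ are not adjacent to $\sigma_i$.

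So at most $d_i$ trees contain $\sigma_i$. Every tree contains some $\sigma_i$, in order to reach $\rho$. By counting, each tree contains exactly one $\sigma_i$, and exactly $d_i$ trees contain it.

Such a tree reaches each $t^i$ through $t$, and it contains $s_i$. Delete its terminals, and then delete $\sigma_i$, which has become a leaf. What remains is a tree of $G$ containing $T_i$. Thus the two instances are equivalent.

Subdivide every edge that has a parallel copy. This makes the graph simple and does not change the answer.

Now delete $x$, $w$, $\rho$, all $y_i^\epsilon$, all $\sigma_i$, and the terminals $t^i$ with $i\ge1$. These are $O(q)$ vertices. Each remaining component is an isolated vertex or a tree rooted at some $v_j$. Its levels are $v_j$; then $u_j$ and tokens $z$; then terminals $z^0$; then subdivision vertices. So it has radius at most 3.

The reduction runs in polynomial time, which proves Theorem 4. ∎

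## 8. Treedepth with small terminal sets: proof of Theorem 5

Compute a depth-first search forest of $G^+$. Its depth $k$ is at most $2^{\operatorname{td}(G^+)}$, the standard bound on the number of vertices of a path in terms of treedepth.

A *chain* is a nonempty subset of a root-to-leaf path. There are at most $2^kn$ chains. Every edge of $G$ and every terminal set is a chain.

Consider two operations on a multiset of chains.

- *Merge:* replace $A$ and $B$ by $A\cup B$, provided that $A\cap B\ne\emptyset$ and $A\cup B$ is a chain.
- *Shrink:* replace $A$ by a nonempty proper subset.

Introduce a nonnegative integer variable for each possible operation, counting how often it is used. Put $d(S)=0$ for $S\notin\mathcal T$. For each chain $S$, require

$$\mathbf 1[S\in E(G)]+\#\{\text{copies of }S\text{ produced}\}\ \ge\ d(S)+\#\{\text{copies of }S\text{ consumed}\}. \tag{3}$$

We show that (3) is feasible if and only if the instance is solvable.

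*From a packing to (3).* Take one tree of the packing, with terminal set $T$. Let $P$ be the path from a root of the search forest to the deepest vertex of $T$. The edges of the tree form a connected hypergraph of chains that covers $T$.

While some vertex outside $P$ occurs in this hypergraph, choose a deepest such vertex $v$. Its descendants are also outside $P$, so all current chains containing $v$ consist of $v$ and ancestors of $v$. Merge these chains, and then remove $v$ by shrinking. The result is nonempty, because the hypergraph is connected and covers $T$. It retains both properties after this step.

In the end all chains lie in $P$. Merge them in a connected order, and shrink to $T$ if necessary. Summing the operations over all trees gives a solution of (3).

*From (3) to a packing.* Create as many copies of each operation as its variable specifies. By (3), we can match every input of an operation and every unit of demand, injectively, to an edge or an output that equals the same chain.

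Trace the matching backwards from one unit of demand. Each operation has one output, which is matched at most once. So this trace is a finite tree whose leaves are edges of $G$, and traces of different units of demand are disjoint.

By induction, the edges below any chain in the trace form a connected subgraph containing that chain. This gives a packing.

*Running time.* The coefficients of (3) have absolute value at most 2. If two rows share a variable, their chains lie in a common chain, so their deepest vertices are comparable in the search forest.

Replace each vertex $v$ of the forest by a path of the at most $2^k$ rows whose chain has deepest vertex $v$. This shows that the dual graph has treedepth at most $k2^k$. Slack variables do not change the dual graph, so Fact C(3) applies.

Finally, for STP we have $\operatorname{td}(G^+)\le\operatorname{td}(G)+|T|$. ∎
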